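\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Oc{\Omega_{C^\circ}}
\def\MA{\mathcal{M}}
\def\conv{\operatorname{conv}}
\def\eps{\varepsilon}

\begin{document}
\title{Nonexistence for the Minkowski problem for unbounded closed convex sets and for the entire Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Minkowski problem for unbounded closed convex sets can be unsolvable even when the data are smooth and positive and no asymptotic condition is imposed. For every $d\geq 2$ we construct a smooth function $f\geq 1$ on $\R^d$, of quasi-polynomial growth, such that $\det D^2u=f$ has no entire convex solution. More generally, for every nonzero pointed polyhedral cone $C\subset\R^n$, $n\geq3$, some smooth positive function on the spherical part of the interior of the polar cone is not the curvature function of any closed convex set with recession cone $C$. When $C$ has interior points, the same happens for the $L_p$ dual Minkowski problem with $q>\max\{p,1\}$, for sets containing the origin in their interiors.
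\end{abstract}

\section{Introduction}

The Minkowski problem asks which measures on the unit sphere $S^{n-1}$ are surface area measures of convex bodies in $\R^n$. Its solution is a cornerstone of the Brunn--Minkowski theory (see \cite{Sch14}), and it says that only the obvious obstructions occur. In particular, every positive continuous density with centroid at the origin $o$ is realized. The dual curvature measures of Huang, Lutwak, Yang and Zhang \cite{HLYZ} and their $L_p$ versions \cite{LYZ18} have since placed this problem in a two-parameter family.

The same questions make sense for unbounded sets. Let $C\neq\{o\}$ be a pointed closed convex cone in $\R^n$, possibly without interior points. Let $C^\circ$ be its polar cone and $\Oc=S^{n-1}\cap\operatorname{int}C^\circ$. If $K$ is a closed convex set with recession cone $C$, then every vector of $\Oc$ is an outer normal of $K$. Writing $\nu_K$ for the Gauss map, the surface area measure
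\[
S_{n-1}(K,\eta)=\mathcal H^{n-1}(\nu_K^{-1}(\eta)),\qquad \eta\subseteq\Oc \text{ Borel},
\]
is locally finite on $\Oc$. Its total mass may be infinite, and there is no centroid condition.

\vskip2mm\noindent\textbf{The Minkowski problem for unbounded closed convex sets:} {\em Which locally finite Borel measures on $\Oc$ are surface area measures of closed convex sets with recession cone $C$?}
\vskip2mm

Most work on this problem concerns sets $K\subset C$, where $C$ has interior points. Schneider \cite{Sch18,Sch21} proved that every nonzero finite measure is realized by such a set. For finite measures, the $L_p$ problem was studied in \cite{YYZ,AYZ} and the dual problem in \cite{LiYeZhu}. The $L_p$ dual problem was posed by Ai, Yang and Ye \cite{AYY}, who solved it for $p\leq0$ and $p<q$; their paper is our starting point. Infinite measures are harder. Alexandrov \cite[pp.~344--345]{Al} expected that no further condition would be needed (see the discussion in \cite{SZ}), but Schneider \cite{Sch21} found a necessary growth condition near $\partial\Oc$. Sufficient conditions, for this problem or for the equivalent Dirichlet problem, are given in \cite{Pog80,CW95,Sch24,SZ,Le}.

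Schneider's obstruction is caused by the inclusion $K\subset C$, which bounds the support function. A set with recession cone $C$ need not fit into any translate of $C$, as a solid paraboloid shows. When all such sets are admitted, the problem for $n=2$ is a linear ordinary differential equation without boundary conditions, and it is always solvable. This leads to the basic question: \textit{for $n\geq3$, is there any obstruction once the behavior at infinity is left free?}

For a measure with a density, the question is whether the Monge--Amp\`ere equation
\begin{equation}\label{MA}
\det D^2u=f\quad\text{in }\Omega
\end{equation}
has a convex solution. Here $d=n-1$, the open convex set $\Omega\subseteq\R^d$ is a cross-section of $\operatorname{int}C^\circ$, and no boundary condition is imposed. The best known case is that of a ray, where $\Oc$ is an open hemisphere and $\Omega=\R^d$. Entire solutions can be very rigid: for $f=1$ they are quadratic polynomials, by the theorem of J\"orgens, Calabi and Pogorelov (see \cite{Fig}). Nevertheless, Chou and Wang \cite{CW96} constructed entire solutions whenever $f$ lies between two positive constants, and Jian and Wang \cite{JW} obtained them for right-hand sides of polynomial growth. See \cite{JTX} for recent work on entire solutions. The Poisson equation has an entire solution for every smooth right-hand side, and to our knowledge it was not known whether \eqref{MA} requires any restriction on a smooth positive $f$. Our first result shows that it does, already at quasi-polynomial growth.

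\begin{theorem}\label{entire}
Let $d\geq2$. There are a constant $A$ and a function $f\in C^\infty(\R^d)$, depending only on $x_1$ and $x_2$, such that
\[
1\leq f(x)\leq\exp\big(A\log^5(2+|x|)\big)
\]
and $\det D^2u=f$ has no convex Alexandrov solution on $\R^d$. Moreover, for no $\Lambda\geq1$ is there a convex function on $\R^d$ with $\Lambda^{-1}f\leq\det D^2u\leq\Lambda f$.
\end{theorem}

For $d=2$, a $C^2$ solution would be convex or concave. Thus $u_{xx}u_{yy}-u_{xy}^2=f$ has no $C^2$ solution on the plane at all. The obstruction is present for every polyhedral cone.

\begin{theorem}\label{cones}
Let $n\geq3$, and let $C\neq\{o\}$ be a pointed polyhedral cone in $\R^n$ of any dimension. There is a positive function $\varphi\in C^\infty(\Oc)$ such that no closed convex set with recession cone $C$ has surface area measure $\varphi\,dv$ on $\Oc$.
\end{theorem}

In analytic terms, on every open convex polyhedron $\Omega\subseteq\R^d$, $d\geq2$, bounded or not, there is a smooth positive $f$ for which \eqref{MA} has no convex solution.

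For a closed convex set $K$ with recession cone $C$ and $o\in\operatorname{int}K$, the $(p,q)$-th dual curvature measure is defined as in \cite{LYZ18}:
\begin{equation}\label{Cpq}
\widetilde C_{p,q}(K,\eta)=\frac1n\int_{\nu_K^{-1}(\eta)}(X\cdot\nu_K(X))^{1-p}|X|^{q-n}\,d\mathcal H^{n-1}(X),\qquad\eta\subseteq\Oc .
\end{equation}

\begin{theorem}\label{dual}
Let $n\geq3$, and let $C\subset\R^n$ be a pointed polyhedral cone with interior points. There is a positive function $\varphi\in C^\infty(\Oc)$ with the following property. For all $p,q\in\R$ with $q>\max\{p,1\}$, no closed convex set $K$ with recession cone $C$ and $o\in\operatorname{int}K$ satisfies $\widetilde C_{p,q}(K,\cdot)=\varphi\,dv$.
\end{theorem}

The proofs share one idea. We make $f$ very large near a sequence of thin obstacles, each much heavier than the preceding one. As the level rises, the sublevel sets of a solution behave like a convex set growing among obstacles that are removed one at a time. This set cannot meet a remaining obstacle, and it is nearly the convex hull of the points where it almost touches one. We design obstacles among which no such set can grow to fill the domain.

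Section~\ref{prelim} collects the background. Section~\ref{reduction} reduces nonexistence to the construction of such obstacles, which we call traps. Traps are built in Section~\ref{construction}, and the theorems are proved in Section~\ref{proofs}.

\section{Background and Preliminaries}\label{prelim}

We refer to \cite{Sch14} for convex geometry and to \cite{Fig} for the Monge--Amp\`ere equation. Lebesgue measure is denoted by $|\cdot|$, and the polar of an origin-symmetric convex body $L$ by $L^\circ$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote comparison up to positive constants. These may depend on all fixed data, including a hypothetical solution, but not on running indices or levels.

Let $u$ be a convex function on an open convex set $\Omega\subseteq\R^d$. Its Monge--Amp\`ere measure is $\MA u(E)=|\partial u(E)|$. Equations and inequalities for $\det D^2u$ are understood as statements about $\MA u$.

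Let $C$ be as in the introduction, and let $e$ be a unit vector with $-e\in C$. Put
\[
\Omega=\{x\in e^\perp:x+e\in\operatorname{int}C^\circ\},\qquad\gamma(x)=\frac{x+e}{|x+e|}.
\]
Then $\gamma:\Omega\to\Oc$ is a diffeomorphism with Jacobian $|x+e|^{-n}$. If $K$ has recession cone $C$ and support function $h_K$, then $u(x)=h_K(x+e)$ is finite and convex on $\Omega$. The boundary points of $K$ with outer normal $\gamma(x)$ are
\begin{equation}\label{points}
X=\xi+(u(x)-\xi\cdot x)e,\qquad\xi\in\partial u(x).
\end{equation}
The projection $X\mapsto\xi$ has Jacobian $|x+e|^{-1}$ almost everywhere. Consequently (compare \cite[Section 3]{SZ}),
\begin{equation}\label{dictionary}
S_{n-1}(K,\cdot)=\varphi\,dv\quad\Longleftrightarrow\quad\MA u=|x+e|^{-n-1}\varphi(\gamma(x))\,dx .
\end{equation}
Suppose in addition that $\Omega$ is bounded and $o\in\operatorname{int}K$. Then $\inf u>0$, and \eqref{points} gives $|X|\asymp u(x)+|\xi|$. Almost every $\xi\in\partial u(\Omega)$ is a subgradient at exactly one point $x_\xi$. Hence \eqref{Cpq} yields, for Borel sets $E\subseteq\Omega$,
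\begin{equation}\label{dictionarypq}
\widetilde C_{p,q}(K,\gamma(E))\asymp\MA_{p,q}u(E):=\int_{\partial u(E)}u(x_\xi)^{1-p}\big(u(x_\xi)+|\xi|\big)^{q-d-1}\,d\xi .
\end{equation}

From now on $2\leq m\leq d$, the map $\pi$ is the orthogonal projection of $\R^d=\R^m\times\R^{d-m}$ onto $\R^m$, and $B$ is the closed unit ball of $\R^m$. The next two lemmas are forms of the standard estimates for sections that go back to Alexandrov and Caffarelli; see \cite{Caf,Fig}.

\begin{lemma}\label{upper}
Let $Q\subseteq\Omega$ be convex. If $0\leq u\leq t$ and $\MA u\geq M\,dx$ on $Q$, then $M|Q|^2\leq c_d\,t^d$, where $c_d$ depends only on $d$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is a convex body. By John's theorem, $Q$ contains an ellipsoid $x_0+L$ with $L=-L$ and $|L|\geq d^{-d}|Q|$. All subgradients of $u$ on $x_0+\frac12L$ belong to $2tL^\circ$. Hence $M2^{-d}|L|\leq(2t)^d|L^\circ|$. The product $|L||L^\circ|$ depends only on $d$.
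\end{proof}

\begin{lemma}\label{lower}
Let $u\geq0$, $t>0$ and $0<r\leq1\leq D$. Suppose that $S=\{u\leq t\}$ is compact, that $\pi S\subseteq DB$, and that $u(x_0)\leq rt/(8D)$. For a unit vector $\theta\in\R^m$, let
$Z=\{x\in S:\theta\cdot x\geq\theta\cdot x_0-r\}$. Then
\[
\frac{t}{4D}\,\theta+\frac{rt}{8D}(S-S)^\circ\subseteq\partial u(Z).
\]
\end{lemma}

\begin{proof}
Let $\xi$ belong to the left-hand side, and let $x$ minimize $u(x)-\xi\cdot x$ over $S$. Then
\[
0\leq u(x)\leq u(x_0)+\xi\cdot(x-x_0)\leq\frac t{4D}\big(\theta\cdot(x-x_0)+r\big)\leq\frac{3t}4 .
\]
Thus $x\in Z$ and $x\in\operatorname{int}S$. The latter implies $\xi\in\partial u(x)$.
\end{proof}

\section{Traps and the Monge--Amp\`ere equation}\label{reduction}

Throughout this section, $G\subseteq\R^m$ is an open convex set containing $B$.

\begin{definition}\label{trap}
A \emph{screen} in $G$ consists of compact sets $E_1,E_2,\ldots$ and nonincreasing numbers $r_j\in(0,\frac12]$ with the following properties, where $O_j=\bigcup_{i\geq j}E_i$.
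\begin{itemize}
\item[(S1)] The sets $E_j+r_jB$ lie in $G$, and each compact subset of $G$ meets only finitely many of them.
\item[(S2)] The closure of $V_j=\{x\in G:[o,x]\cap O_j=\emptyset\}$ is a compact subset of $G$.
\end{itemize}
An \emph{escape} is an increasing sequence $(P_j)_{j\geq j_0}$ of compact convex sets containing $B$, with union $G$, such that for all $j>j_0$:
\begin{itemize}
\item[(E1)] $P_j\cap O_j=\emptyset$;
\item[(E2)] $P_{j-1}\subseteq\conv T_j+2r_jB$, where $T_j=O_j\cap(1+r_j)P_j$.
\end{itemize}
A screen that admits no escape is called a \emph{trap}.
\end{definition}

We think of $j$ as time and of $O_j$ as the obstacles that remain at time $j$. The points of $T_j$ are called the \emph{contacts} at time $j$. Note that (E1) gives $P_j\subseteq V_j$.

Given a screen, choose smooth functions $0\leq\chi_j\leq1$ supported in $E_j+r_jB$ and equal to $1$ on $E_j+\frac12r_jB$. For weights with $M_0=1$ and $M_j\geq2M_{j-1}$, put
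\begin{equation}\label{f}
f=1+\sum_{j\geq1}M_j\chi_j .
\end{equation}
By (S1), $f\in C^\infty(G)$. We shall verify (E2) through the following sufficient condition:
\begin{equation}\label{criterion}
\begin{gathered}
\text{for all }y_0\in P_{j-1}\text{ and all unit vectors }\theta,\text{ there is }y\in P_j\text{ with}\\
\theta\cdot y\geq\theta\cdot y_0-r_j\quad\text{and}\quad f(y)>2M_{j-1}.
\end{gathered}
\end{equation}
Indeed, such a point $y$ has $\chi_i(y)>0$ for some $i\geq j$, so that $|a-y|<r_j$ for some $a\in E_i$. Since $B\subseteq P_j$, we have $a\in P_j+r_jB\subseteq(1+r_j)P_j$. Thus $a\in T_j$ and $\theta\cdot a>\theta\cdot y_0-2r_j$. As $\theta$ is arbitrary, (E2) follows by separation.

\begin{proposition}\label{red1}
Let a trap in $G$ be given, and let $1\leq D_1\leq D_2\leq\cdots$ tend to infinity and satisfy $V_j\subseteq D_jB$. Define $f$ by \eqref{f} with
\[
H_j=D_j/r_j,\qquad M_j=M_{j-1}H_j^{5d}.
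\]
Then no convex function $u$ on $\Omega=G\times\R^{d-m}$ satisfies $\MA u\asymp(f\circ\pi)\,dx$.
\end{proposition}

\begin{proof}
Suppose that $u$ is such a function. After subtracting an affine function, we have $u\geq u(o)=0$. For $t>0$, let
\[
S_t=\{u\leq t\},\qquad\Theta(t)=\frac{t^d}{|S_t|^2}.
\]
Since $f\geq1$, Lemma~\ref{upper} shows that $S_t$ has finite volume. It is convex and has interior points, so it is bounded. Convexity also gives
\begin{equation}\label{dilate}
S_t\subseteq S_{t'}\subseteq(t'/t)S_t\qquad\text{for }t'\geq t,
\end{equation}
and hence $\Theta$ is continuous. Put $L_j=M_{j-1}H_j^{2d}$. Below, $j$ is always sufficiently large. We first claim that
\begin{equation}\label{claim}
\pi S_t\subseteq D_jB\ \text{ and }\ \pi S_t\cap O_j\neq\emptyset\quad\Longrightarrow\quad\Theta(t)>L_j.
\end{equation}
Take $x\in S_t$ with $\pi x\in E_i$ and $i\geq j$. The convex set $Q=x+(4H_i)^{-1}(S_t-x)$ lies in $S_t$ and projects into $E_i+\frac12r_iB$. Lemma~\ref{upper} gives
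\[
\Theta(t)\gtrsim M_iH_i^{-2d}=H_i^dL_i\geq H_j^dL_j .
\]
As $H_j\to\infty$, this proves \eqref{claim}.

Fix $t_*>0$ with $B\subseteq\pi S_{t_*}$, and let $\tau_j=\inf\{u(x):\pi x\in O_j\}$. We have $\pi S_{t_*}\subseteq D_jB$ and $\Theta(t_*)<L_j$, so $\tau_j\geq t_*$ by \eqref{claim}. The bounded set $\{u<\tau_j\}$ projects into $V_j$. Hence its closure $S_{\tau_j}$ is a compact subset of $\Omega$ and projects into $D_jB$. Since $O_j$ is closed in $G$, \eqref{dilate} and the definition of $\tau_j$ show that $\pi S_{\tau_j}$ meets $O_j$. Therefore $\Theta(\tau_j)>L_j$.

Let $t_j$ be the least $t\geq t_*$ with $\Theta(t)=L_j$, and put $P_j=\pi S_{t_j}$. Then $t_j<\tau_j$, so $S_{t_j}$ is compact and (E1) holds. Moreover, $t_{j-1}<t_j$ and
\[
(t_j/t_{j-1})^d\geq L_j/L_{j-1}\geq H_j^{2d}.
\]
Thus the sets $P_j$ increase to $G$, and $t_{j-1}\leq t_j/(8H_j)$.

Let $x_0\in S_{t_{j-1}}$, and let $\theta\in\R^m$ be a unit vector. Apply Lemma~\ref{lower} with $t=t_j$, $r=r_j$, $D=D_j$ and $S=S_{t_j}$. By John's theorem, $|(S-S)^\circ|\gtrsim1/|S|$. Hence
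\[
|S|\max_Z(f\circ\pi)\gtrsim\MA u(Z)\gtrsim H_j^{-d}\,\frac{t_j^d}{|S|}=H_j^{-d}L_j|S|=H_j^dM_{j-1}|S|.
\]
So $\max_Z(f\circ\pi)>2M_{j-1}$, which is \eqref{criterion}. We have found an escape, a contradiction.
\end{proof}

\begin{proposition}\label{red2}
Let $m=d$, let $G$ be bounded, and let a trap in $G$ be given. Define $f$ by \eqref{f} with
\[
t_j=(M_{j-1}/r_j)^j,\qquad M_j=(t_j/r_j)^j.
\]
If $q>\max\{p,1\}$, then no convex function $u$ on $G$ with $\inf u>0$ satisfies $\MA_{p,q}u\asymp f\,dx$.
\end{proposition}

\begin{proof}
Suppose that $u$ is such a function. Let $G\subseteq DB$ and $P_j=\{u\leq t_j\}$. These sets increase to $G$ and contain $B$ for large $j$.

Assume that $y\in P_j\cap E_i$ with $i\geq j$, and put $s=r_i/(4D)$. The ball $(1-s)y+sB$ lies in $P_j\cap(E_i+\frac12r_iB)$. On the concentric ball $B'$ of radius $s/2$, all subgradients of $u$ have length at most $2t_i/s$. Therefore
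\[
M_ir_i^d\lesssim\MA_{p,q}u(B')\lesssim(t_i/r_i)^{d+|1-p|+|q-d-1|}.
\]
This is false for large $i$. So for large $j$, (E1) holds and $P_j\subseteq V_j$ is compact.

For large $j$ we also have $t_{j-1}\leq r_jt_j/(8D)$. Apply Lemma~\ref{lower} with $x_0\in P_{j-1}$, $t=t_j$ and $r=r_j$. Then $\partial u(Z)$ contains the ball with center $t_j\theta/(4D)$ and radius $r_jt_j/(16D^2)$. For almost every $\xi$ in this ball, $|\xi|\asymp t_j$ and $\inf u\leq u(x_\xi)\leq t_j$. Hence
\[
\max_Zf\gtrsim\MA_{p,q}u(Z)\gtrsim r_j^d\,t_j^{\,q-1}\min\{1,t_j^{1-p}\}=r_j^d\,t_j^{\,q-\max\{p,1\}}.
\]
The ratio of the last expression to $M_{j-1}$ tends to infinity. Thus \eqref{criterion} holds for large $j$, and we have again found an escape.
\end{proof}

\section{Construction of traps}\label{construction}

Our obstacles are almost flat pieces of spheres that bulge toward the origin. All contacts on such an obstacle are close to each other.

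\begin{lemma}\label{single}
Let $\phi(z)=b-\ell(z)+\kappa|z|^2$, where $b,\kappa>0$ and $\ell$ is linear. Let $Q$ be a convex set containing $o$, and let $\Gamma=Q\cap\{\phi=0\}$. If a convex set $P$ contains $o$ and misses $\Gamma$, then for $r>0$,
\[
\operatorname{diam}\big(\Gamma\cap(1+r)P\big)\leq2\sqrt{rb/\kappa}.
\]
\end{lemma}

\begin{proof}
The function $\phi$ is positive at $o$ and has no zero in $P\cap Q$, so it is positive on $P\cap Q$. Let $w$ be the midpoint of $a,a'\in\Gamma\cap(1+r)P$. Then $w/(1+r)\in P\cap Q$. By convexity of $\phi$,
\[
0<(1+r)\,\phi\Big(\frac w{1+r}\Big)\leq\phi(w)+r\phi(o)=-\frac\kappa4|a-a'|^2+rb.\qedhere
\]
\end{proof}

\subsection{A trap in a polytope}

\begin{proposition}\label{polytope}
Let $G\supset B$ be the interior of a polytope in $\R^m$, $m\geq2$. Then there is a trap in $G$.
\end{proposition}

\begin{proof}
Let $G\subseteq\rho B$. Write $G=\{\lambda_1>0,\ldots,\lambda_N>0\}$, with one affine function $\lambda_i$ for each facet and $\lambda_i(o)=1$. Each $\lambda_i$ is $1$-Lipschitz. For $k\geq1$, put
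\[
\eta_{k,N}=8^{-k},\qquad\eta_{k,i}=\eta_{k,i+1}^3\quad(i<N),\qquad r_k=\eta_{k,1}^3.
\]
Let $\Gamma_{k,i}$ be the set of points $x$ such that
\begin{equation}\label{wall}
\lambda_i(x)=\eta_{k,i}\Big(2-\frac{|x|^2}{\rho^2}\Big),\qquad\lambda_l(x)\geq\tfrac12\max\{\eta_{k,i},\eta_{k,l}\}\quad\text{for all }l.
\end{equation}
On this set, $\eta_{k,i}\leq\lambda_i\leq2\eta_{k,i}$. Put $E_k=\bigcup_i\Gamma_{k,i}$. Then (S1) holds.

To check (S2), let $z\in\partial G$, and let $i$ be the largest index with $\lambda_i(z)\leq\eta_{k,i}/2$. By continuity, some point $x=sz$ with $0<s<1$ satisfies the equation in \eqref{wall}. From $\lambda_i(x)=1-s+s\lambda_i(z)\geq\eta_{k,i}$ we get $1-s\geq\eta_{k,i}/2$. Thus $\lambda_l(x)\geq\eta_{k,i}/2$ for all $l$. For $l>i$ we also have $\lambda_l(x)\geq\min\{1,\lambda_l(z)\}\geq\eta_{k,l}/2$. Hence $x\in\Gamma_{k,i}$. It follows that
\[
V_k\subseteq\{x:\lambda_l(x)\geq\eta_{k,l}/2\text{ for all }l\},
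\]
which gives (S2).

Suppose that $(P_k)$ is an escape. On $(1+r_k)P_k$ we have $\lambda_l\geq\eta_{k,l}/2-r_k>2\eta_{k+1,l}$. So $T_k$ is the union of the sets $T_{k,i}=T_k\cap\Gamma_{k,i}$. By Lemma~\ref{single},
\begin{equation}\label{diam}
\operatorname{diam}T_{k,i}\leq2\rho\,\eta_{k,1}.
\end{equation}
We prove the following by induction on $i<N$:
\begin{equation}\label{away}
\text{there is }c>0\text{ with }\lambda_l\geq c\text{ on }T_{k,i}\text{ for all }l>i\text{ and all large }k.
\end{equation}
Assume this for all indices below $i$. We may suppose that $T_{k,i}\neq\emptyset$ for arbitrarily large $k$. For large $k$, every point of $T_{k+1,i'}$ with $i'\neq i$ satisfies
\begin{equation}\label{others}
\lambda_i\geq\tfrac12\eta_{k+1,i+1}.
\end{equation}
This follows from \eqref{wall} if $i'>i$, and from the induction hypothesis if $i'<i$. Let $a\in T_{k,i}$. Since $a/(1+r_k)\in P_k$, (E2) places $a$ within $O(r_k)$ of a convex combination of points of $T_{k+1}$. Let $\beta$ be the total weight of the points outside $T_{k+1,i}$. Applying $\lambda_i$ and using \eqref{others}, we find
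\[
\beta\lesssim\eta_{k,i}/\eta_{k+1,i+1}\lesssim\eta_{k,i+1}^2.
\]
Thus $T_{k+1,i}$ is nonempty, and by \eqref{diam} it lies within $O(\eta_{k,i+1}^2)$ of $a$. Iterating and summing a geometric series, we see that the same is true of $T_{k',i}$ for every $k'>k$. But $\lambda_l(a)\geq\eta_{k,i+1}/2$ for $l>i$. Fixing one sufficiently large $k$ gives \eqref{away} with $c=\eta_{k,i+1}/4$.

Now let $z$ be a point of the facet on which $\lambda_N=0$. Since the sets $P_k$ exhaust $G$, (E2) shows that $\operatorname{dist}(z,\conv T_k)\to0$. By \eqref{away}, $\lambda_N$ is bounded away from zero on the sets $T_{k,i}$ with $i<N$. Hence $\operatorname{dist}(z,\conv T_{k,N})\to0$. As $m\geq2$, the facet contains more than one point. This contradicts \eqref{diam}.
\end{proof}

\subsection{A trap in the plane and in a half-plane}

In an unbounded domain, the contacts must travel infinitely far. We shall force the growing set to be nearly a triangle, and remove the obstacles in an order that keeps its upper side at a bounded height.

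\begin{proposition}\label{plane}
There is a trap in $G=\R^2$, and there is a trap in $G=\{(x,y):y>-3\}$.
\end{proposition}

\begin{proof}
We write $x(z)$ and $y(z)$ for the coordinates of $z\in\R^2$. Put
\[
R_k=2^k,\qquad\eps_k=2^{-k},\qquad\ell_k=y+(-1)^kx .
\]
Let $b_k=1.001^k$ for the plane and $b_k=3-1/k$ for the half-plane. Only large $k$ are used, so that
\[
2\leq b_k\leq R_k/12,\qquad b_k+k^{-3}\leq b_{k+1}\leq1.001\,b_k.
\]
With $Q_k=[-2R_k,2R_k]\times[-1,2R_k]$, define the arcs
\begin{align*}
\Gamma_k&=\{z\in Q_k:\ell_k(z)=R_k+R_k^{-3}|z|^2\},\\
\Sigma_k&=\{z\in R_k^2B:-y(z)=b_k+R_k^{-5}|z|^2\}.
\end{align*}
Thus $\Gamma_k$ and $\Gamma_{k+1}$ form the two slopes of a roof over the origin, and $\Sigma_k$ is a wide floor. We have $R_k\leq\ell_k\leq R_k+8\eps_k$ on $\Gamma_k$, and $b_k\leq-y\leq b_k+\eps_k$ on $\Sigma_k$. By continuity,
\begin{equation}\label{block}
z\in Q_k\ \text{ and }\ \ell_k(z)\geq R_k+8\eps_k\quad\Longrightarrow\quad[o,z]\cap\Gamma_k\neq\emptyset.
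\end{equation}

Put $y_{k,s}=(1+k^{-2})^s-2$, and let $N_k$ be the least integer with $y_{k,N_k}\geq2R_k$. Then $y_{k,0}=-1$ and $N_k=O(k^3)$. The screen consists of consecutive stages. Stage $k$ occupies the times $j_k,\ldots,j_k+N_k=j_{k+1}-1$, and is given by
\[
E_{j_k+s}=\Gamma_k\cap\{y_{k,s}\leq y\leq y_{k,s+1}\}\quad(0\leq s<N_k),\qquad E_{j_k+N_k}=\Sigma_k .
\]
In other words, $\Gamma_k$ is removed from the bottom upward, and then $\Sigma_k$ is removed. We set $r_j=R_k^{-8}$ throughout stage $k$. Property (S1) is clear.

\vskip2mm\noindent\emph{Step 1: the visible region.}
Suppose that $O_j\supseteq\Gamma_l\cup\Gamma_{l+1}$. We claim that
\begin{equation}\label{roof}
|x|+y\leq R_{l+1}+1\quad\text{on }V_j\cap\{y\geq-1\}.
\end{equation}
At a given point $z$ of this set, $|x|+y=\ell_i$ for $i=l$ or $i=l+1$. If this value exceeded $R_i+1$, the point of $[o,z]$ with $\ell_i=R_i+1$ would lie in $Q_i$, contradicting \eqref{block}.

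Let $j$ belong to stage $k$. Then \eqref{roof} holds with $l=k+1$. If $z\in V_j$ and $y(z)<-1$, we apply it to $z/|y(z)|$ and obtain $|z|\leq6R_k|y(z)|$. The ray through $z$ therefore reaches the depth $b_k+\eps_k$ inside $R_k^2B$, and has met $\Sigma_k$ by then. Consequently,
\begin{equation}\label{visible}
V_j\subseteq R_k^2B\cap\{y\geq-b_k-\eps_k\},
\end{equation}
and (S2) holds.

\vskip2mm\noindent\emph{Step 2: the three vertices.}
Suppose that $(P_j)$ is an escape. From now on $k$ is sufficiently large. By \eqref{roof} and \eqref{visible}, the contacts at time $j_k+s$ lie on
\[
\Gamma_k\cap\{y\geq y_{k,s}\},\qquad\Gamma_{k+1},\qquad\Gamma_{k+2},\qquad\Sigma_k.
\]
The first set is omitted for $s=N_k$. The third is omitted for $s=0$, by \eqref{roof} with $l=k$.

It follows that all contacts on $\Gamma_k$ at times up to $j_k$ belong to $(1+R_{k-2}^{-8})P_{j_k}$. By Lemma~\ref{single}, they are within $O(\eps_k)$ of each other. In the same way, all contacts on $\Sigma_k$ in stage $k$ belong to $(1+R_k^{-8})P_{j_k+N_k}$ and are within $O(\eps_k)$ of each other.

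At time $j_k$, each of $\Gamma_k$, $\Gamma_{k+1}$ and $\Sigma_k$ carries a contact. Otherwise (E2) would place $B$ within $O(\eps_k)$ of a segment. Choose
\[
a_k\in T_{j_k}\cap\Gamma_k,\qquad c_k\in T_{j_k}\cap\Sigma_k.
\]
Every contact on $\Gamma_l$ up to time $j_l$ equals $a_l+O(\eps_l)$. Hence (E2) gives
\begin{equation}\label{triangle}
P_{j_k-1}\subseteq\Delta_k+O(\eps_k)B,\qquad\Delta_k=\conv\{a_k,a_{k+1},c_k\}.
\end{equation}

We next show that
\begin{equation}\label{position}
\ell_k(a_{k+1})\leq R_k+O(\eps_k).
\end{equation}
The set $P_{j_k}$ contains a point $z=a_{k+1}+O(\eps_k)$. If $\ell_k(z)>R_k+8\eps_k$, then the point of $[o,z]$ with $\ell_k=R_k+8\eps_k$ has $0\leq\ell_{k+1}\leq2R_k+1$. It therefore lies in $Q_k$, and \eqref{block} contradicts (E1).

Since $\ell_{k-1}=\ell_{k+1}$ and $y(a_k)\geq-1$, \eqref{position} with $k-1$ in place of $k$ yields
\begin{equation}\label{sides}
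\ell_{k+1}(a_k)\leq\tfrac12R_k+O(\eps_k),\qquad\tfrac15R_k\leq(-1)^kx(a_k)\leq R_k+2 .
\end{equation}

\vskip2mm\noindent\emph{Step 3: the lower vertex stays away from the roof.}
By \eqref{triangle} for $k+1$,
\[
c_k=(1-\beta)c_{k+1}+\beta w+O(\eps_k)
\]
for some $\beta\in[0,1]$ and $w\in[a_{k+1},a_{k+2}]$. Here $y(w)\geq-1$ and $|x(w)|\leq5R_k$. The second coordinates give $\beta(b_{k+1}-1)\leq b_{k+1}-b_k+O(\eps_k)$, so that $\beta\leq0.003$. The first coordinates then give
\[
\frac{|x(c_{k+1})|}{R_{k+1}}\leq0.51\,\frac{|x(c_k)|}{R_k}+0.01 .
\]
Hence, for all large $k$,
\begin{equation}\label{floor}
|x(c_k)|\leq R_k/10,\qquad\ell_k(c_k)\leq R_k/10,\qquad|c_k|\leq R_k.
\end{equation}

\vskip2mm\noindent\emph{Step 4: the height of the upper side.}
Put
\[
\psi=2+y-|x|=2+\min\{\ell_k,\ell_{k+1}\},\qquad\sigma_k=\max_{[a_k,a_{k+1}]}\psi .
\]
By \eqref{sides}, the segment $[a_k,a_{k+1}]$ crosses the $y$-axis at a convex combination in which $a_k$ has weight at least $1/4$. The function $2+y$ is positive at both endpoints. Together with \eqref{position}, this gives
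\begin{equation}\label{sigma}
\tfrac14\big(2+y(a_k)\big)\leq\sigma_k\leq R_k+3.
\end{equation}
By \eqref{sides} and \eqref{floor}, $x(c_k)$ lies between $x(a_k)$ and $x(a_{k+1})$, while $y(c_k)<-1$. So $\Delta_k$ lies below the line through $a_k$ and $a_{k+1}$. The sets $P_j$ exhaust $G$, so by \eqref{triangle} each point of the positive $y$-axis belongs to $\Delta_k$ for large $k$. Therefore
\begin{equation}\label{infinity}
\sigma_k\to\infty .
\end{equation}

\vskip2mm\noindent\emph{Step 5: the upper side stays at bounded height.}
Let $s$ be the least index such that $\Gamma_{k+2}$ carries a contact at time $j_k+s$. By Step~2, $s\geq1$. Also $s\leq N_k$: otherwise all contacts at time $j_k+N_k$ would be within $O(\eps_k)$ of $a_{k+1}$ or $c_k$, contradicting (E2) and $B\subseteq P_{j_k+N_k-1}$. We claim that
\begin{equation}\label{early}
y_{k,s-1}\leq y(a_k)+O(\eps_k).
\end{equation}
This is clear for $s=1$. For $s\geq2$, apply (E2) at time $j_k+s-1$, when $\Gamma_{k+2}$ carries no contact. It places $a_k$ within $O(\eps_k)$ of a convex combination of $a_{k+1}$, $c_k$ and a point
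\[
w\in\conv\big(\Gamma_k\cap\{y\geq y_{k,s-1}\}\big).
\]
We have $\ell_k(a_k)\geq R_k$, whereas $\ell_k\leq R_k+O(\eps_k)$ at $w$ and at $a_{k+1}$. By \eqref{floor}, the weight of $c_k$ is $O(\eps_k/R_k)$. All these points have norm $O(R_k)$, so $a_k$ is within $O(\eps_k)$ of $[w,a_{k+1}]$. Since $\ell_{k+1}(a_{k+1})\geq2R_k$, \eqref{sides} forces $\ell_{k+1}(w)\leq\ell_{k+1}(a_k)+O(\eps_k)$. As $2y=\ell_k+\ell_{k+1}$, we get $y(w)\leq y(a_k)+O(\eps_k)$, and \eqref{early} follows.

By \eqref{sigma}, \eqref{early} and the definition of $y_{k,s}$,
\begin{equation}\label{opening}
y_{k,s}\leq y(a_k)+4k^{-2}\sigma_k+O(\eps_k).
\end{equation}
The new upper side has to pass through the opening below this height. To see this, shrink a contact on $\Gamma_{k+1}$ at time $j_k$, and a contact on $\Gamma_{k+2}$ at time $j_k+s$, by the factor $1/(1+R_k^{-8})$. We obtain points
\[
z'=a_{k+1}+O(\eps_k),\qquad z''=a_{k+2}+O(\eps_k)
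\]
of $P_{j_k+s}\cap\{y\geq-1\}$. By \eqref{position}, and since $\ell_k(z'')=4R_k+O(\eps_k)$, there is $z\in[z',z'']$ with
\[
R_k+8\eps_k\leq\ell_k(z)\leq R_k+O(\eps_k).
\]
By \eqref{position} for $k+1$, we have $\ell_{k+1}\leq2R_k+O(\eps_k)$ on $[z',z'']$. Hence $z\in Q_k$. By \eqref{block}, $[o,z]$ meets $\Gamma_k$, necessarily at a point $z+O(\eps_k)$. This point belongs to $P_{j_k+s}$, so by (E1) its height is at most $y_{k,s}$. With \eqref{opening}, we conclude that
\begin{equation}\label{dominated}
\ell_k(z)\leq\ell_k(a_k)+O(\eps_k),\qquad\ell_{k+1}(z)\leq\ell_{k+1}(a_k)+8k^{-2}\sigma_k+O(\eps_k).
\end{equation}

By \eqref{sides}, \eqref{sigma} and \eqref{dominated}, $\ell_{k+1}(z)<R_k$. Thus $\psi(z)=2+\ell_{k+1}(z)$, and $\ell_{k+1}$ decreases from $z'$ to $z''$. It follows that $\psi\leq\psi(z)$ on $[z,z'']$. On the other hand, \eqref{dominated} allows us to compare $[z',z]$ with $[a_{k+1},a_k]$ point by point. We obtain
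\[
\sigma_{k+1}\leq\max_{[z',z]}\psi+O(\eps_k)\leq(1+8k^{-2})\,\sigma_k+O(\eps_k).
\]
Both $\sum k^{-2}$ and $\sum\eps_k$ converge, so $(\sigma_k)$ is bounded. This contradicts \eqref{infinity}.
\end{proof}

\section{Nonexistence of solutions to the Minkowski problems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{entire}]
Apply Proposition~\ref{red1} to the trap in $\R^2$ from Proposition~\ref{plane}. By \eqref{visible}, we may take $D_j=R_k^2$ in stage $k$. The function $f\circ\pi$ is smooth, is at least $1$, and has the stated nonexistence property.

It remains to estimate $f$. Stage $k$ consists of $O(k^3)$ times, and $H_j=2^{10k}$ at each of them. Hence $\log M_j\lesssim k^5$ in stage $k$. Suppose that $f(z)>1$. Let $j$ be the largest index with $\chi_j(z)>0$, and let $k$ be its stage. Then $f(z)\leq2M_j$ and $|z|\geq1.001^k-1$. Therefore $\log f(z)\lesssim\log^5(2+|z|)$.
\end{proof}

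\begin{proof}[Proof of Theorem \ref{cones}]
If $\dim C\neq2$, choose the unit vector $-e$ in the relative interior of $C$. The cross-section $\Omega$ of Section~\ref{prelim} is then the product of a bounded open polytope of dimension $\dim C-1$ with $\R^{n-\dim C}$. For a ray, this means $\Omega=\R^d$. If $\dim C=2$, choose $-e$ on an extreme ray of $C$; then $\Omega$ is an open half-space.

In each case, a similarity maps $\Omega$ onto $G\times\R^{d-m}$, with $G$ as in Proposition~\ref{polytope} or Proposition~\ref{plane}. This change of variables multiplies Monge--Amp\`ere measures by a constant. Proposition~\ref{red1} therefore gives a smooth positive $f$ on $\Omega$ such that $\MA u=f\,dx$ has no convex solution. By \eqref{dictionary}, the function defined by $\varphi(\gamma(x))=|x+e|^{n+1}f(x)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Choose $-e\in\operatorname{int}C$, so that $\Omega$ is a bounded open polytope. A similarity changes $\MA_{p,q}$ only by bounded factors, so we may assume that $B\subset\Omega$. Let $f$ be the function given by Propositions~\ref{polytope} and~\ref{red2}. It does not depend on $p$ or $q$. Put $\varphi=f\circ\gamma^{-1}$. If $\widetilde C_{p,q}(K,\cdot)=\varphi\,dv$, then $\inf u>0$ and, by \eqref{dictionarypq}, $\MA_{p,q}u\asymp f\,dx$. This contradicts Proposition~\ref{red2}.
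\end{proof}

\begin{remark}\rm
The function $f$ of Theorem~\ref{entire} satisfies $1\leq f\leq g$ for a smooth radial function $g$. Both $1$ and $g$ admit entire convex solutions, given radially by $u'(r)^d=d\int_0^rg(s)s^{d-1}ds$ in the second case. Thus solvability is not monotone in the data, and an entire subsolution does not guarantee an entire solution. Also, by Whitney's approximation theorem there is a real-analytic function within $\frac12$ of $f$. The last assertion of Theorem~\ref{entire} shows that it admits no entire convex solution either.
\end{remark}

\begin{remark}\rm
We do not characterize the measures for which a solution exists, and we make no claim about cones that are not polyhedral. The exponent $5$ in Theorem~\ref{entire} has not been optimized.
\end{remark}

\end{document}
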